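\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\polylog}{polylog}

\title{Linear Programming and Two-Commodity Flow:\\
A Linear-Time Reduction and Matching Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every linear program whose nonzero coefficients have $L$ bits in total can be turned, in $O(L)$ time, into a 2-commodity flow problem on an acyclic network with $O(L)$ edges, all of capacity one. No bound on the coefficients or on the feasible region is needed. If the coefficients are at most $X$ and some solution has entries at most $R$, the additive error grows by a factor $O(LRX)$. For a program with $N$ nonzeros, the reduction of Ding, Kyng and Zhang (ICALP'22) uses capacities of order $N^3RX^2\log^2X$ and loses a factor of order $N^7RX^3\log^6X$. For polynomially bounded programs with polynomially many nonzeros per row or per column, we also lower the number of edges from $O(N\log N)$ to $O(N)$. The hardness extends to three commodities in undirected graphs with unit capacities.

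We then prove lower bounds for reductions that represent the feasible region as an affine image of a flow polytope. An exact representation needs $\Omega(N\log X)$ vertices in the worst case. Even at inverse-polynomial accuracy, $N/\polylog N$ vertices can be necessary for tall, sparse and dense programs alike, and for tall programs the optimal number is $\Theta(N)$. For this class of reductions, this answers in the negative the question of Ding, Kyng and Zhang whether the shape of a linear program can be preserved.
\end{abstract}

\section{Introduction}

In the 2-commodity flow problem (2CF), two commodities share a capacitated directed graph, and we want to route as much as possible from their sources to their sinks. This is a linear program (LP), and it is known to be about as hard as any other. In this paper we ask how simple and how small a network that encodes a given LP can be.

\paragraph{From linear programs to flows.}
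Itai \cite{I78} reduced LP to 2CF in polynomial time. Ding, Kyng and Zhang \cite{DKZ22} brought the time down to nearly linear and controlled the error of approximate solutions. Consider a program with $N$ nonzero integer coefficients of magnitude at most $X$, whose feasible points have $\ell_1$ norm at most $R$. Their network has $O(N\log X)$ edges, with capacities polynomial in $N$, $R$ and $X$. This is efficient for \emph{polynomially bounded} programs, those with $R,X\le N^{O(1)}$.

\paragraph{Solving multi-commodity flow problems.}
General LP solvers reach high accuracy in matrix multiplication time \cite{CLS21,JKZ26}. Van den Brand and Zhang \cite{BZ23} obtained a faster multi-commodity algorithm for graphs that are not too sparse. Chen and Ye \cite{CY23} solved a family of $\ell_{q,p}$-norm flow problems in almost-linear time. Neither setting is covered by the hardness result of \cite{DKZ22}.

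\paragraph{Which networks are hard?}
These works raise three questions.
\begin{enumerate}
\item Is there a more efficient reduction for programs that are not polynomially bounded \cite{DKZ22}? In general $\log R$ can be as large as the input, and then so is each capacity.
\item Are unit capacities easier, in directed or undirected graphs \cite{CY23}?
\item Can a reduction preserve shape, turning a program with $m$ constraints and $n\ge m$ variables into a network with $\Otil(m)$ vertices \cite{DKZ22}? For tall sparse programs, this would make the algorithm of \cite{BZ23} available as an LP solver.
\end{enumerate}
We answer the first question positively and the second negatively. We answer the third negatively for affine reductions.

\subsection{Background: Affine reductions}

A lower bound on reductions needs a model, because an unrestricted reduction may simply solve the program. We use extended formulations \cite{Y91}: an affine map must send the solutions of the flow problem onto the feasible region of the LP, exactly or approximately. The reduction of \cite{DKZ22} has this form, and so do ours. The model allows arbitrary real capacities, an arbitrary real affine map, and unlimited time to construct both.

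\subsection{Previous work}

The closest result is that of \cite{DKZ22}, which follows Itai's chain of reductions. We take a shorter route. Our network is the one that Even, Itai and Shamir \cite{EIS76} used to prove NP-hardness of \emph{integral} 2-commodity flow, with the variable gadgets placed in parallel. Scaling a program into the unit cube and building small constants by repeated halving appears in the work of Pr\r{u}\v{s}a and Werner \cite{PW13,PW19}, who reduce LP to relaxations of several combinatorial problems. Our sharing of multiplications adapts the addition-chain methods of Yao \cite{Y76} and Pippenger \cite{P80}. The passage from acyclic Eulerian networks to undirected ones follows Vygen \cite{V95}.

Fiorini and Pashkovich \cite{FP13} proved lower bounds for extended formulations by uncapacitated single-commodity flows. Our lower bounds draw on Yannakakis's nonnegative factorization \cite{Y91}, Rothvo\ss's method of rounding and counting formulations \cite{R13}, greedy spanners \cite{ADDJS93}, expander matrices \cite{BGIKS08}, and a determinant argument in the spirit of Morgenstern \cite{M73}.

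The paper \cite{DKZ22} also asks about strongly polynomial equivalence. Recent preprints \cite{O26,LTF26} give strongly polynomial algorithms for LP itself, and we do not consider that question.

\subsection{Our contributions}

Let $L=O(N\log(2X))$ be the total bit length of the nonzero coefficients.

\begin{theorem}[Main Theorem (Informal)]
Every linear program reduces in $O(L)$ time to 2-commodity flow on an acyclic graph with $O(L)$ edges of unit capacity. If the program is polynomially bounded and $N\ge\min\{m,n\}^{1+\Omega(1)}$, then $O(N)$ time and $O(N)$ edges suffice. Both statements hold for exact and for high-accuracy solutions.
\end{theorem}

Table~\ref{tbl} compares the parameters. For us $R$ only has to bound the $\ell_\infty$ norm of one solution, and $R=2^L$ always does.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
 & Edges & Largest capacity & Growth of additive error\\
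\midrule
\cite{DKZ22} & $O(N\log X)$ & $O(N^3RX^2\log^2X)$ & $O(N^7RX^3\log^6X)$\\
Theorem~\ref{thm:main}(i) & $O(L)$ & $1$ & $O(LRX)$\\
Theorem~\ref{thm:main}(ii) & $O(N)$ & $1$ & $O(N^4RX)$\\
\bottomrule
\end{tabular}
\caption{Reductions from LP to 2CF. The last row is for polynomially bounded programs with $N\ge\min\{m,n\}^{1+\Omega(1)}$.}
\label{tbl}
\end{table}

\begin{theorem}[Lower Bounds (Informal)]
Consider affine reductions with a constant number of commodities. Exact reductions need $\Omega(N\log X)$ vertices in the worst case. Reductions of inverse-polynomial accuracy need $\Omega(N/\log^2N)$ vertices on some programs of each aspect ratio $n/m$ and each density, and they need $\Omega(N)$ vertices on some tall polynomially bounded programs.
\end{theorem}

So both of our size bounds are optimal in this model, and allowing the network to be dense does not save vertices.

\paragraph{Open problems.}
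Our lower bounds do not apply to nonlinear solution maps or to reductions that call the flow solver several times. At inverse-polynomial accuracy we prove the bound $\Omega(N\log X)$ only when the solution is read from designated edges, and we do not know whether it holds for all affine maps. The optimal size as a function of all of $m$, $n$ and $N$ is also open up to logarithmic factors, for instance when $N/\min\{m,n\}$ grows slowly.

\subsection{Organization of the remaining paper}

Section~\ref{sec:prelim} defines the problems, and Section~\ref{sec:results} states the results and outlines the proofs. Section~\ref{sec:details} analyzes the steps of the reduction, which Section~\ref{sec:main} combines. Section~\ref{sec:lower} proves the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are to base two. We write $[n]=\{1,\dots,n\}$ and $a^+=\max\{a,0\}$. Inequalities, absolute values and positive parts of vectors are taken entrywise. Constructions are timed on a word RAM whose words hold an index.

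\subsection{Problem definitions}

\subsubsection{Linear programs and fractional clause systems}

\begin{definition}[\textsc{lp}]
An instance is a matrix $A\in\Z^{m\times n}$ without zero rows or columns and a vector $b\in\Z^m$. The task is to find a point of $P=\{x\ge0:Ax\le b\}$ or to report that $P$ is empty. A vector $x\ge0$ with $Ax\le b+\eps\one$ is an \emph{$\eps$-approximate solution}.
\end{definition}

A threshold on an objective function is one more row. We let $N$ be the number of nonzero entries of $(A,b)$ and $X$ their largest magnitude. We put $\nu=\min\{m,n\}$ and $L=\sum_a\lceil\log(1+|a|)\rceil$, where $a$ runs over these entries. Thus $m,n\le N\le L\le N\log(2X)$.

\begin{definition}[Fractional clause system (\textsc{fcs})]
An instance has variables $z_v\in[0,1]$. The \emph{literals} of $z_v$ are $z_v$ and $1-z_v$, and $v(\ell)$ denotes the index of the variable of a literal $\ell$. A \emph{clause} is a nonempty multiset $C$ of literals with a threshold $\theta_C\in\{0,\dots,|C|\}$. The \emph{size} of the instance is the number of variables plus $\sum_C|C|$. A vector $z$ with entries in $[0,1]$ is a \emph{$\delta$-solution} if there are numbers $\delta_v,\delta_C\ge0$, of total sum at most $\delta$, such that every clause satisfies
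\begin{equation}\label{eq:clause}
\sum_{\ell\in C}\ell(z)\ \ge\ \theta_C-\delta_C-\sum_{\ell\in C}\delta_{v(\ell)} .
\end{equation}
A \emph{solution} is a $0$-solution.
\end{definition}

\subsubsection{Flow problems}

\begin{definition}[\textsc{2cf}]
An instance is a directed graph $(V,E)$ with capacities $u$, terminals $s_1,t_1,s_2,t_2$ and a target $T$. A pair $f=(f_1,f_2)$ of nonnegative vectors on $E$ is \emph{feasible} if $f_1+f_2\le u$ and each $f_i$ is conserved outside $\{s_i,t_i\}$. Its \emph{value} is $F_1+F_2$, where $F_i\ge0$ is the amount of $f_i$ delivered to $t_i$. A \emph{solution} is a feasible pair of value at least $T$. The \emph{total error} of any nonnegative pair is
\[
\Delta(f)=\sum_{e}\bigl(f_1(e)+f_2(e)-u(e)\bigr)^+
+\sum_{i=1,2}\ \sum_{v\ne s_i,t_i}\bigl|f_i^{\rm in}(v)-f_i^{\rm out}(v)\bigr|
+(T-F_1-F_2)^+ .
\]
\end{definition}

An $\eps$-approximate solution in the sense of \cite{DKZ22} violates each capacity, conservation and demand constraint by at most $\eps$. It therefore has $\Delta(f)\le(|E|+2|V|+2)\eps$. As in that paper, a final ``A'' marks the approximate version of a problem.

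For the lower bounds we allow more general networks.

\begin{definition}[Flow polytope]
Let $(V,E)$ be a directed multigraph with real capacities $u$. A \emph{slot} is a pair $(e,i)\in E\times\{0,\dots,k\}$, where slot $0$ stands for unused capacity. A \emph{$k$-commodity flow polytope} $Q$ is the set of nonnegative vectors $g$ indexed by slots such that
\begin{enumerate}
\item $\sum_{i=0}^k g(e,i)=u(e)$ for every edge $e$;
\item for each $i\in[k]$, the flow $g(\cdot,i)$ has a prescribed real net inflow at every vertex;
\item $g$ vanishes on a prescribed set of forbidden slots.
\end{enumerate}
The \emph{constraint matrix} of $Q$ is the matrix of the equations in 1 and 2.
\end{definition}

The solution set of a \textsc{2cf} instance is a coordinate projection of such a polytope with two more vertices $p,q$. Add edges $(t_i,p)$ and $(q,s_i)$ of large capacity, on which the other commodity is forbidden. Add two edges $(p,q)$, one of large capacity and one of capacity $T$ with slot $0$ forbidden. Finally, require conservation everywhere.

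\begin{definition}[Representation]
$Q$ \emph{$\eps$-represents} an LP through an affine map $\pi$ if
\begin{enumerate}
\item $\pi(g)\ge-\eps\one$ and $A\pi(g)\le b+\eps\one$ for all $g\in Q$, and
\item every $x\in P$ has a \emph{lift}, that is, a point $g\in Q$ with $\norm{\pi(g)-x}_\infty\le\eps$.
\end{enumerate}
The representation is \emph{exact} if $\eps=0$, which means that $\pi(Q)=P$.
\end{definition}

\section{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $(A,b)$ be an \textsc{lp} instance, let $R\ge1$ be a power of two, and take either
\begin{enumerate}
\item[(i)] $S=L+\log R$ and $\kappa=7RX$, or
\item[(ii)] $S=N+\dfrac{N\log(2X)}{\log(2+N/\nu)}+\log R$ and $\kappa=O(RXS^3)$.
\end{enumerate}
In time $O(S)$ one can construct a \textsc{2cf} instance on a simple acyclic graph with $O(S)$ vertices and edges, all of capacity one, and edges $e_1,\dots,e_n$, such that $x(f)=R\,(f_1(e_1),\dots,f_1(e_n))$ has the following properties.
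\begin{enumerate}
\item[(a)] It maps the solutions of the \textsc{2cf} instance onto $P\cap[0,R]^n$.
\item[(b)] Every nonnegative pair $f$ satisfies $x(f)\ge0$ and $Ax(f)\le b+\kappa\Delta(f)\one$.
\end{enumerate}
If $P$ is nonempty, then it meets $[0,2^L]^n$. Hence (i) with $R=2^L$ reduces every LP to an instance of size $O(L)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $a\ge1$. If \textsc{2cf} on acyclic unit-capacity graphs can be solved exactly in time $O(|E|^a)$, then every LP can be solved exactly in time $O(L^a)$. If it can be solved $\eps$-approximately in time $O(|E|^a\polylog(|E|/\eps))$, then every LP can be solved $\eps$-approximately in time $O(L^a\polylog(LRX/\eps))$, given $R\ge1$ such that $P$ is empty or meets $[0,R]^n$.
\end{corollary}

In undirected graphs, two commodities reduce to single-commodity maximum flow \cite{H63}. Three commodities are already as hard as LP, for both throughput and concurrent flow.

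\begin{theorem}\label{thm:undirected}
Let $S=L+\log R$, with $R$ as in Theorem~\ref{thm:main}. In time $O(S)$ one can construct a simple undirected graph with $O(S)$ unit-capacity edges and three terminal pairs, where both terminals of pair $i$ have degree $D_i$. The demands $D_1,D_2,D_3$ can be routed simultaneously if and only if $P$ meets $[0,R]^n$. From any feasible flow of value at least $D_1+D_2+D_3-\delta$, one can read off an $O(RXS^2\delta)$-approximate solution of the LP.
\end{theorem}

We turn to the lower bounds.

\begin{theorem}[Size]\label{thm:size}
For every $c\ge1$ there is a $C$ such that the following holds for all large $n$ and all integers $2\le X\le2^n$. There are two LPs with $O(n)$ nonzeros of magnitude at most $X$, and with feasible regions in the unit cube, such that a $k$-commodity flow polytope with at most $n^c$ slots has $k|V|\ge\frac13n\log X$ whenever
\begin{enumerate}
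\item[(a)] it represents the first LP exactly, through any affine map; or
\item[(b)] it $n^{-C}$-represents the second LP through a scalar multiple of a coordinate projection.
\end{enumerate}
\end{theorem}

\begin{theorem}[Shape]\label{thm:shape}
For every $c\ge2$ there are $C,\eta>0$ such that the following holds for all large $m$. Let $n$ be a multiple of $4m$ with $8m\le n\le m^c$, and let $1\le d\le m$ and $2\le X\le n^c$ be integers. There is an LP with at most $4m+1$ constraints, $2n$ variables and $\Theta(dn)$ nonzeros of magnitude at most $X$, whose feasible points have $\ell_1$ norm at most $1$, with the following property. Every $k$-commodity flow polytope with at most $n^c$ slots that $n^{-C}$-represents it, through any affine map, satisfies
\[
k^2|V|\ \ge\ \eta\, dn\cdot\frac{\log X}{\log n}\cdot\frac{\log(n/m)}{\log n}.
\]
\end{theorem}

For simple graphs and $c\ge5$, the limit on the number of slots is no restriction, since a graph violating the conclusion has $O(n^4)$ slots. For multigraphs some limit is necessary: parallel edges between two vertices give a simplex, and every polytope is an image of a simplex.

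Three cases of Theorem~\ref{thm:shape} with $k=2$ deserve mention. With $d=1$ and $X=2$, a program with $O(m)$ constraints and $O(1)$ nonzeros per column needs $\Omega(n/\log^2n)$ vertices. With $d=m$ and $n=8m$, a dense program needs $\Omega(m^2/\log^2m)$ vertices. With $X=n\ge m^{1+\Omega(1)}$ and any $d$, the bound is $\Omega(N)$, which matches Theorem~\ref{thm:main}(ii).

\subsection{Overview of our proof}

\paragraph{The reduction.}
We substitute $x=Ry$ and evaluate each row using gates that average two numbers. All values stay in $[0,1]$, and each gate is a pair of clauses. The constant $1/R$ is built once, so $R$ adds only $\log R$ to the size. In the network, commodity 1 chooses the value of a variable by splitting one unit between two paths. Commodity 2 must collect $\theta_C$ units of the remaining capacity from the literals of each clause $C$.

\paragraph{The size bound.}
The minors of the constraint matrix are at most $2^{k|V|}$. Although the capacities and the affine map are arbitrary, they supply only polynomially many real numbers. We construct a program whose vertices have exponentially many, nearly coprime denominators of size $X^n$. The pigeonhole principle gives a small integer relation among the corresponding fractions, which is impossible unless the minors are large.

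\paragraph{The shape bound.}
All but $O(|V|)$ edges of a graph can be bypassed by short paths. In our hard programs each slot can influence only a few variables, while every feasible change of $x$ that matters involves many variables. Pushing flow around a short cycle is therefore invisible to the LP. It follows that $O(k^2|V|)$ slots determine half of the kernel of the coefficient matrix, and hence half of its entropy. Counting finishes the proof.

\section{Proof details}\label{sec:details}

\subsection{LP(A) to FCS(A)}

\subsubsection{Gates and weighted sums}

For multisets $I,J$ of variables, the \emph{comparison} $\sum_{v\in I}z_v\le\sum_{v\in J}z_v$ is the clause
\[
\sum_{v\in I}(1-z_v)+\sum_{v\in J}z_v\ge|I| .
\]
A \emph{gate} consists of a new variable $z_g$ and two comparisons $C,C'$ expressing $2z_g=z_u+z_{u'}$, where $u,u'$ are earlier variables. In a \emph{halving gate}, $u'$ is absent and we read $z_{u'}=\delta_{u'}=0$. Inputs in $[0,1]$ determine an output in $[0,1]$. By \eqref{eq:clause}, every $\delta$-solution satisfies
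\begin{equation}\label{eq:gate}
|2z_g-z_u-z_{u'}|\ \le\ \delta_C+\delta_{C'}+2\delta_g+\delta_u+\delta_{u'}\ \le\ 2\delta .
\end{equation}

\begin{lemma}\label{lem:sum}
Let $z_1,\dots,z_d$ be variables, and let $a_1,\dots,a_d\in[0,2^K)$ be integers with $B$ one-bits in total. Given the list of these bits, one can add at most $B+K$ gates, in time $O(B+K)$, so that $2^{-K}\sum_ja_jz_j$ equals the sum of at most $d$ \emph{output} gates. If all $a_j<2^{K_0}$ and $K\ge K_0+\lceil\log d\rceil$, there is at most one output.
\end{lemma}

\begin{proof}
For each one-bit $2^h$ of $a_j$, put a token labelled $z_j$ on level $h$. Process the levels $h=0,\dots,K-1$ in order. Pair up the tokens of level $h$, and replace each pair by a token on level $h+1$ labelled with a new gate that averages their labels. Treat a leftover token in the same way with a halving gate. The sum of $2^{\rm level}\cdot{\rm label}$ over all tokens does not change. The outputs are the labels on level $K$.

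Each pairing removes a token and each level has at most one halving, so there are at most $B+K$ gates. A level starts with at most $d$ tokens, so by induction at most $d$ tokens are passed to the next one. From level $K_0$ on there are no initial tokens, and the count is halved, rounding up, at each step.
\end{proof}

Both of our constructions start with variables $y_1,\dots,y_n$, a variable $\tau_0$ with the clause $\tau_0\ge1$, and a chain of $\log R$ halving gates from $\tau_0$ to a variable $\tau$. A $\delta$-solution has $|\tau_0-1|\le\delta$. By \eqref{eq:gate}, each gate of the chain halves the error and adds at most $\delta$, so
\begin{equation}\label{eq:tau}
|\tau-1/R|\le2\delta .
\end{equation}
Let $a_i^\top$ be row $i$ of $A$. We write $a_i^\top y-b_i\tau=\Sigma_i^+-\Sigma_i^-$, where the two \emph{sides} $\Sigma_i^\pm$ collect the terms with positive and with negative coefficients.

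\subsubsection{A system of size $O(L+\log R)$}

\begin{lemma}\label{lem:first}
Let $S$ be as in Theorem~\ref{thm:main}(i). In time $O(S)$ one can construct an \textsc{fcs} instance of size $O(S)$ whose solutions project onto $\{y\in[0,1]^n:Ry\in P\}$. Each of its $\delta$-solutions satisfies $A(Ry)\le b+6RX\delta\one$.
\end{lemma}

\begin{proof}
Fix a row $i$, and let $K$ be the largest bit length of an entry of $(a_i,b_i)$, so that $2^K\le2X$. Apply Lemma~\ref{lem:sum} to both sides. Add the comparison that the outputs for $\Sigma_i^+$ sum to at most the outputs for $\Sigma_i^-$. The cost is proportional to the contribution of the row to $L$. Any $y\in[0,1]^n$ determines $\tau=1/R$ and all gates, and the comparison then says $a_i^\top y\le b_i/R$. This proves the exact statement.

Now take a $\delta$-solution. Let $h(g)$ be the level of the input tokens of a gate $g$. On each side,
\[
\Sigma_i^\pm-2^K\sum_{g\text{ output}}z_g=\sum_g2^{h(g)}(z_u+z_{u'}-2z_g).
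\]
Use the first inequality of \eqref{eq:gate} for the gates, and \eqref{eq:clause} for the final comparison. This bounds $\Sigma_i^+-\Sigma_i^-$ by a combination of the numbers $\delta_C$ and $\delta_v$, with the following coefficients.
\begin{itemize}
\item A clause has coefficient at most $2^K$.
\item A gate $g$ of this row receives $2\cdot2^{h(g)}$ from its own equation and $2^{h(g)+1}$ from the one place where its token is used. The total is at most $2^{K+1}$.
\item The variable $y_j$ has coefficient $|A_{ij}|<2^K$, and $\tau$ has coefficient $|b_i|<2^K$.
\end{itemize}
Hence $a_i^\top y-b_i\tau\le2^{K+1}\delta\le4X\delta$. By \eqref{eq:tau}, $a_i^\top y-b_i/R\le6X\delta$.
\end{proof}

\subsubsection{Sharing gates within a row or a column}

\begin{lemma}\label{lem:second}
Lemma~\ref{lem:first} also holds for $S$ as in Theorem~\ref{thm:main}(ii), with $O(RXS^3)$ in place of $6RX$.
\end{lemma}

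\begin{proof}
Put $K_0=\lceil\log(X+1)\rceil$, $w=\max\{1,\lfloor\frac12\log(N/\nu)\rfloor\}$ and $p=\lceil K_0/w\rceil$. Every coefficient has at most $p$ digits in base $2^w$, and $Np=O(S)$. Since $4^w\le4N/\nu$,
\begin{equation}\label{eq:window}
\nu\,2^w\bigl(K_0+w+\log(N/\nu)\bigr)=O(N+NK_0/w)=O(S).
\end{equation}
We express row $i$ as a comparison of $q_i$ variables in total, in which the exact difference of the two sums is $(\Sigma_i^+-\Sigma_i^-)/\Lambda_i$.

\emph{Case $\nu=m$.} Let row $i$ have $d_i$ nonzeros, and consider a side $\sum_ja_jz_j$. For a digit $\beta\in[2^w-1]$, let $a_{j\beta}$ be the sum of $2^{wh}$ over the positions $h$ at which $a_j$ has digit $\beta$. Then $a_j=\sum_\beta\beta a_{j\beta}$. Let $K_1=K_0+\lceil\log d_i\rceil$. For each digit $\beta$ that occurs, Lemma~\ref{lem:sum} gives a single variable $U_\beta=2^{-K_1}\sum_ja_{j\beta}z_j$. Apply the lemma once more, with $K=w$, to $\sum_\beta\beta U_\beta$, and compare the outputs of the two sides. The row uses $O(d_ip+2^w(K_1+w))$ gates. By concavity, $\sum_i\log d_i\le m\log(N/m)$, so \eqref{eq:window} bounds the total by $O(S)$. Here $\Lambda_i=2^{K_1+w}$ and $q_i\le2^{w+1}$.

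\emph{Case $\nu=n$.} For each $z\in\{y_1,\dots,y_n,\tau\}$ and each $\beta\in[2^w-1]$, Lemma~\ref{lem:sum} with $d=1$ gives a variable equal to $\beta z/2^w$. At most $K_0$ further halving gates give $\beta z/2^{wh}$ for all $h\in[p]$. By \eqref{eq:window} this takes $O(S)$ gates. For any coefficient $a$ of a side, $az/2^{wp}$ is a sum of at most $p$ of these variables, one for each nonzero digit. So each row is directly a comparison, with $\Lambda_i=2^{wp}\le2^{w+1}X$ and $\sum_iq_i\le Np$.

In both cases, bucketing the digits takes time $O(S)$, and $\Lambda_iq_i=O(XS^2)$. The exact statement follows as before. In a $\delta$-solution, \eqref{eq:gate} and induction show that every variable is within $O(S\delta)$ of the exact value determined by $y$. The comparison for row $i$ is violated by at most $q_i\delta$. Therefore $a_i^\top y-b_i/R\le O(\Lambda_iq_iS\delta)=O(XS^3\delta)$.
\end{proof}

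\subsection{FCS(A) to 2CF(A)}\label{sec:network}

Given an \textsc{fcs} instance, build the following network. All capacities are one.
\begin{itemize}
\item For each variable $z_v$, take edges $(s_1,a_v)$ and $(b_v,t_1)$, and two internally disjoint paths $W_v^+$ and $W_v^-$ from $a_v$ to $b_v$. Let $e_v$ be the first edge of $W_v^+$.
\item The path $W_v^+$ has one \emph{literal edge} for each occurrence of $1-z_v$ in a clause, and $W_v^-$ has one for each occurrence of $z_v$. Literal edges are pairwise vertex-disjoint and avoid $a_v$ and $b_v$. A path with $r$ literal edges has $2r+2$ edges.
\item For each clause $C$, take a vertex $c_C$ and $\theta_C$ internally disjoint two-edge paths from $c_C$ to $t_2$.
\item For each literal edge $(p,q)$ that belongs to an occurrence in $C$, add $(s_2,p)$ and $(q,c_C)$.
\end{itemize}
Let $D_1$ be the number of variables, $D_2=\sum_C\theta_C$ and $T=D_1+D_2$. The graph is simple and acyclic, and it is built in time linear in the size of the instance. No edge enters a source or leaves a sink.

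\begin{lemma}[\textsc{fcs} to \textsc{2cf}]\label{lem:forward}
For every solution $z$ of the \textsc{fcs} instance, the \textsc{2cf} instance has a solution $f$ with $f_1(e_v)=z_v$ for all $v$.
\end{lemma}

\begin{proof}
Send $z_v$ units of commodity 1 through $W_v^+$ and $1-z_v$ units through $W_v^-$. The edge of a literal $\ell$ then has spare capacity $\ell(z)$. For each clause $C$, choose amounts in $[0,\ell(z)]$, for $\ell\in C$, that sum to $\theta_C$. Send these amounts of commodity 2 along the paths $s_2,p,q,c_C$, and from $c_C$ on to $t_2$.
\end{proof}

\begin{lemma}[\textsc{fcsa} to \textsc{2cfa}]\label{lem:back}
For every nonnegative pair $f$ there is a $\Delta(f)$-solution $z$ with $\sum_v|z_v-f_1(e_v)|\le\Delta(f)$.
\end{lemma}

\begin{proof}
The graph is acyclic, so each $f_i$ decomposes into weighted paths from vertices of positive net outflow to vertices of positive net inflow. Delete the paths of commodity $i$ that do not run from $s_i$ to $t_i$. Each of them has an end outside $\{s_i,t_i\}$, so their total weight is at most the second term of $\Delta(f)$. Next go through the edges, and lower the weights of the paths through each overloaded edge until its load is one. This removes weight at most the first term of $\Delta(f)$. What remains is a feasible pair $f'$ of value at least $T-\Delta(f)$. Put $z_v=f'_1(e_v)$. No path contains two of the edges $e_v$, so $\sum_v|z_v-f_1(e_v)|\le\Delta(f)$.

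Let $1-\delta_v=f_1'(s_1,a_v)$, and let $\theta_C-\delta_C$ be the amount of $f_2'$ passing through $c_C$. The numbers $\delta_v,\delta_C$ are nonnegative and sum to at most $\Delta(f)$. Every $s_1$--$t_1$ path follows one $W_v^\pm$ from end to end. So $f_1'$ equals $z_v$ along $W_v^+$ and $1-\delta_v-z_v$ along $W_v^-$. Consequently $f_2'(p,q)\le\ell(z)+\delta_{v(\ell)}$ on the edge $(p,q)$ of a literal $\ell$. This is the only edge entering $q$, so the same bound holds for $f_2'(q,c_C)$. Summing over $\ell\in C$ gives \eqref{eq:clause}.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:first} or Lemma~\ref{lem:second}, and then the construction of Section~\ref{sec:network}. Let $e_j$ be the edge $e_v$ of the variable $y_j$. Part (a) follows from Lemma~\ref{lem:forward} and from Lemma~\ref{lem:back} with $\Delta(f)=0$.

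For (b), Lemma~\ref{lem:back} gives a $\Delta(f)$-solution whose part $y$ has $\norm{x(f)-Ry}_1\le R\Delta(f)$. Hence $Ax(f)\le A(Ry)+RX\Delta(f)\one$, and the stated values of $\kappa$ follow.

Finally, a nonempty $P$ has a vertex. By Cramer's rule, each nonzero coordinate of the vertex is, up to sign, a minor of $(A,b)$ divided by a nonzero integer. A minor is at most the product of the $\ell_1$ norms of its rows, which is at most $\prod_a(1+|a|)\le2^L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Use Theorem~\ref{thm:main}(i), with radius $2^L$ in the exact case and $\min\{2^{\lceil\log R\rceil},2^L\}$ in the approximate case. In the latter case, solve the flow problem to accuracy $\eps/(\kappa(|E|+2|V|+2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undirected}]
Start from the network of Theorem~\ref{thm:main}(i). Make $s_2$ an ordinary vertex, fed by $D_2$ two-edge paths from a new source of commodity 2. Both terminals of pair $i\in\{1,2\}$ now have degree $D_i$. Add terminals $s_3$ and $t_3$. Equalize the indegree and outdegree of every non-terminal vertex by adding two-edge paths from $s_3$ or to $t_3$. The imbalances sum to zero, so $s_3$ and $t_3$ have the same degree $D_3$. The resulting digraph is acyclic and has $O(S)$ edges. We output its underlying undirected graph.

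Let $f$ be a solution of the directed instance, extended to the new source of commodity 2. The unused capacity $\one-f_1-f_2$ is conserved at all non-terminal vertices. It is zero on the edges at the terminals of pairs 1 and 2, and one on the edges at $s_3$ and $t_3$. So it routes the third demand.

For the converse, number the non-terminal vertices $1,\dots,H-1$ in topological order. Give all sources the number $0$ and all sinks the number $H$. Let the length of an edge be the increase in number along it. Since the non-terminal vertices are balanced, the total length of all edges is $HD$, where $D=D_1+D_2+D_3$.

Decompose a feasible undirected flow of value at least $D-\delta$ into source--sink paths and cycles. Call the cycles, and the paths that use some edge backwards, \emph{bad}, and let $\beta$ be their total weight. A good path has length $H$, a bad path has length at least $H+2$, and a cycle has length at least $2$. The capacities give $H(D-\delta)+2\beta\le HD$, so $\beta\le H\delta/2$.

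Commodity 3 has value at most $D_3$. Hence the good paths of commodities 1 and 2 give a feasible pair $f'$ in the original network with $\Delta(f')\le\delta+\beta$. For $\delta=0$, Theorem~\ref{thm:main}(a) shows that $P$ meets $[0,R]^n$. In general, let $x_j$ be $R$ times the positive part of the given flow of commodity 1 along $e_j$. Then $\norm{x-x(f')}_\infty\le R\beta$. So each constraint is violated by at most $7RX(\delta+\beta)+nRX\beta=O(RXS^2\delta)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Throughout this section $c$ is fixed and $\eps=n^{-C}$, where the integer $C$ is chosen last. A vector or matrix is \emph{small} if its entries are bounded in magnitude by $n^{O(1)}\eps$. In every expression $n^{O(1)}$, the exponent depends on $c$ but not on $C$.

\subsection{Two tools}

\begin{lemma}\label{lem:minor}
Every minor of the constraint matrix of a $k$-commodity flow polytope is an integer of magnitude at most $2^{k|V|}$.
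\end{lemma}

\begin{proof}
Take a nonsingular square submatrix. For each capacity row in it, choose a column with a one in that row. Subtract this column from the other columns of the same edge, and expand along the row. The remaining matrix has order at most $k|V|$, and each column has at most four nonzero entries, all $\pm1$. Now apply Hadamard's inequality.
\end{proof}

\begin{lemma}\label{lem:volume}
For every subspace of $\R^I$ there are a set $J\subseteq I$ and a matrix $\Gamma\in[-1,1]^{I\times J}$ whose columns are a basis of the subspace and whose rows $J$ form the identity. Thus $v=\Gamma v_J$ for every $v$ in the subspace.
\end{lemma}

\begin{proof}
Take any basis matrix $Z$, and choose the square row submatrix $Z_J$ whose determinant is largest in magnitude. By Cramer's rule, $\Gamma=ZZ_J^{-1}$ has entries in $[-1,1]$.
\end{proof}

\subsection{The factor $\log X$ is necessary}

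\begin{proof}[Proof of Theorem~\ref{thm:size}(a)]
The LP has nonnegative variables and the constraints
\[
y_{j+1}=Xy_j,\quad z_j\le y_0,\quad w_j=2w_{j+1}+z_j\quad(0\le j<n),\qquad w_n=0,\qquad y_n+w_0=1 .
\]
All variables are at most $1$, and all are linear functions of $(y_0,z)$. Put $Y=X^n$. In these coordinates, $P$ is the section of the cone $\{0\le z_j\le y_0\}$ by the hyperplane $Yy_0+\sum_j2^jz_j=1$. So for each integer $0\le i<2^n$, it has a vertex with $y_0=1/(Y+i)$.

Suppose $\pi(Q)=P$. We may assume $k|V|\le n^2$. Put $\Lambda=2^{k|V|}$. Each vertex of $P$ is the image of a vertex $g$ of $Q$. By Cramer's rule and Lemma~\ref{lem:minor}, there is an integer $D\in[\Lambda]$ such that each $Dg_\sigma$ is an integer combination of the capacities and prescribed inflows, with coefficients of magnitude at most $\Lambda$. Write the $y_0$-coordinate of $\pi(g)$ as $\alpha_0+\sum_\sigma\alpha_\sigma g_\sigma$. Let $\theta\in\R^r$ list $\alpha_0$ and all products of an $\alpha_\sigma$ with a capacity or a prescribed inflow. Then $r=n^{O(1)}$, and for every $i$ we have
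\begin{equation}\label{eq:fractions}
\frac{D_i}{Y+i}=\langle q_i,\theta\rangle,\qquad D_i\in[\Lambda],\quad q_i\in\Z^r,\quad\norm{q_i}_\infty\le\Lambda .
\end{equation}

Let $h=4r$, which is at most $2^n$ for large $n$. For $0\le i<h$, put $\gamma_i=\gcd(Y+i,\operatorname{lcm}(1,\dots,h))$. A prime power $p^a\le h$ divides at most $2h/p^a$ of the numbers $Y+i$. Hence
\[
\sum_{i<h}\log\gamma_i\le\sum_{p^a\le h}\frac{2h}{p^a}\log p\le2h\log^2h .
\]
So there is a set $I$ of $h/2=2r$ indices with $\log\gamma_i\le4\log^2h$.

Let $H=4r\Lambda$. There are $(H+1)^{2r}$ vectors $\mu\in\{0,\dots,H\}^I$, while $\sum_i\mu_iq_i$ takes at most $(H^2+1)^r$ values. The difference of two vectors with the same value is a nonzero $\mu\in\Z^I$ with $\norm{\mu}_\infty\le H$ and $\sum_i\mu_iq_i=0$. By \eqref{eq:fractions},
\[
\sum_{i\in I}\frac{\mu_iD_i}{Y+i}=0 .
\]
Choose $i$ with $\mu_i\ne0$, and let $M$ be the least common multiple of the other denominators. Then $Y+i$ divides $\mu_iD_i\gcd(Y+i,M)$. Each $\gcd(Y+i,Y+i')$ divides $|i-i'|<h$, so $\gcd(Y+i,M)$ divides $\gamma_i$. It follows that $X^n\le H\Lambda\gamma_i$. Taking logarithms gives $n\log X\le2k|V|+O(\log^2n)$, which implies the claim.
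\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}(b)]
The LP is $\{(x,y)\in\R^{2n}_{\ge0}:x\le\one,\ Xy=x\}$. Write $\pi=(\pi^x,\pi^y)$. Let $g^0$ lift the origin, and for $j\in[n]$ let $g^j$ lift the feasible point in which $x$ is the $j$th unit vector. Let $\bar g$ be the average of these $n+1$ lifts, so that $|g^j-g^0|\le(n+1)\bar g$.

Let $\mathcal L$ be the space of vectors in the kernel of the constraint matrix that are supported on the support of $\bar g$. Apply Lemma~\ref{lem:volume} to $\mathcal L$ after dividing each coordinate $\sigma$ by $\bar g_\sigma$. Scaling back gives a basis $(v_\sigma)_{\sigma\in J}$ of $\mathcal L$ with $|v_\sigma|\le\bar g$, in which $v_\sigma$ equals $\bar g_\sigma$ at $\sigma$ and vanishes on the rest of $J$. Each $g^j-g^0$ is a combination of this basis with coefficients of magnitude at most $n+1$. Since $\bar g$ and $\bar g+v_\sigma$ both lie in $Q$, the vector $X\pi^y(v_\sigma)-\pi^x(v_\sigma)$ is small.

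Let $\Xi$ have the columns $\pi^x(v_\sigma)$. Then $\Xi G-I$ is small for some matrix $G$ with entries $n^{O(1)}$, and in particular $\Xi$ has rank $n$. Lemma~\ref{lem:volume}, applied to the row space of $\Xi$, gives a set $J'\subseteq J$ of $n$ columns such that $\Xi=\Xi'\Gamma^\top$, where $\Xi'$ is the submatrix on $J'$. Hence $(\Xi')^{-1}$ has entries $n^{O(1)}$. Let $\Theta$ have the columns $\pi^y(v_\sigma)$ for $\sigma\in J'$. Then $X\Theta(\Xi')^{-1}-I$ is small, so for large $C$,
\[
0<|\det\Theta/\det\Xi'|\le2X^{-n}.
\]

The scalar in $\pi$ and the factors $\bar g_\sigma$ cancel in this ratio. So it is a ratio of two nonzero minors of the matrix $Z$ with columns $v_\sigma/\bar g_\sigma$. Write $\mathcal L=\ker(C_0\;C_J)$, where $(C_0\;C_J)$ is a submatrix of the constraint matrix of full row rank and $C_J$ consists of the columns $J$. Then $C_0$ is invertible, and apart from zero rows $Z$ consists of the blocks $-C_0^{-1}C_J$ and $I$. Each nonzero minor of $Z$ is therefore, up to sign, a minor of the constraint matrix divided by $\det C_0$. By Lemma~\ref{lem:minor}, the ratio has magnitude at least $2^{-k|V|}$. Thus $k|V|\ge n\log X-1$.
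\end{proof}

\subsection{The shape cannot be preserved}

\subsubsection{The hard programs}

The next lemma is a standard property of expanders \cite{BGIKS08}. We include the short proof.

\begin{lemma}\label{lem:expander}
Let $d_0=8\lceil c\rceil+8$. For large $m$ and $n\le m^c$, there is a matrix $H\in\{0,1\}^{m\times n}$ with at most $d_0$ ones per column such that $\norm{Hv}_1\ge\norm{v}_1$ for every $v$ with at most $\sqrt m$ nonzeros.
\end{lemma}

\begin{proof}
For each column, draw $d_0$ rows independently and uniformly, and put ones there. A set of $h\le\sqrt m$ columns touches fewer than $3d_0h/4$ rows only if at least $d_0h/4$ of its draws repeat an earlier one. This has probability at most $2^{d_0h}(d_0/\sqrt m)^{d_0h/4}=(O(m^{-c-1}))^h$. There are at most $m^{ch}$ sets of $h$ columns, so with positive probability this happens for none of them.

Order the support of $v$ by decreasing $|v_j|$, and let $r_j$ be the number of rows that column $j$ is the first to touch. The triangle inequality in each row gives $\norm{Hv}_1\ge\sum_j(2r_j-d_0)|v_j|$. For every $h$, the first $h$ coefficients sum to at least $d_0h/2\ge h$. Summation by parts finishes the proof.
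\end{proof}

Fix $H$. For $B\in[X]^{d\times n}$, let $M=\binom{H}{B}$, which has at most $2m$ rows, and define
\[
P_B=\{(y,z)\in\R^{2n}_{\ge0}:\ M(y-z)=0,\ \one^\top(y+z)\le1\}.
\]
Written with inequalities, this LP has the parameters stated in Theorem~\ref{thm:shape}. Put
\[
t=2+\left\lfloor\frac{c\log n}{\log(n/4m)}\right\rfloor=O\!\left(\frac{\log n}{\log(n/m)}\right).
\]

\subsubsection{Compressing a representation}

\begin{lemma}\label{lem:compress}
Let $1\le r\le2n^2$. There is a family $\mathcal U$ of $n^{O(rt)}$ real matrices, each with $n$ rows and at most $r$ columns, with the following property. Suppose that $P_B$ is $\eps$-represented by a $k$-commodity flow polytope with at most $n^c$ slots and $2k^2|V|\le r$. Then for some $U\in\mathcal U$,
\begin{enumerate}
\item[(i)] $BU$ is small, and
\item[(ii)] $UY-\Phi$ is small for some matrix $Y$ with entries $n^{O(1)}$ and some $n\times\frac n2$ matrix $\Phi$ with orthonormal columns.
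\end{enumerate}
The family does not depend on $B$. The constant in $O(rt)$ depends on $c$ and $C$.
\end{lemma}

\begin{proof}
Let $Q$ and $\pi=(\pi^y,\pi^z)$ be the representation, and put $\varphi=\pi^y-\pi^z$. Then $\norm{M\varphi(g)}_\infty\le\eps$ on $Q$.

\paragraph{Step 1: Each slot influences few variables.}
Every coordinate of $\pi+\eps\one$ is nonnegative on $Q$. By Farkas' lemma, it agrees on $Q$ with a nonnegative combination of the $g_\sigma$ plus a nonnegative constant. Let $\omega_\sigma^y,\omega_\sigma^z\in\R^n_{\ge0}$ collect the coefficients of $g_\sigma$. Put $\omega_\sigma=\omega^y_\sigma+\omega^z_\sigma$ and $v_\sigma=\omega^y_\sigma-\omega^z_\sigma$, so that $|v_\sigma|\le\omega_\sigma$. For $g,g'\in Q$ and $j\in[n]$,
\begin{equation}\label{eq:factor}
\varphi(g)-\varphi(g')=\sum_\sigma(g_\sigma-g'_\sigma)v_\sigma,\qquad
g_\sigma\omega_\sigma(j)\le\pi^y_j(g)+\pi^z_j(g)+2\eps\le2 .
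\end{equation}
Let $T_\sigma\subseteq[n]$ index the $t$ largest entries of $\omega_\sigma$.

Partition $[n]$ uniformly at random into blocks of size $4m$. A fixed $t$-set lies inside one block with probability at most $(4m/n)^{t-1}<n^{-c}$. So we can fix a partition in which no $T_\sigma$ lies inside a block. Each block supports a subspace of $\ker M$ of dimension at least $2m$. This gives orthonormal vectors $a_1,\dots,a_{n/2}\in\ker M$, each supported in one block. Let $g^\ell$ lift the point $(a_\ell^+,(-a_\ell)^+)/\sqrt n$ of $P_B$, and let $g^0$ lift the origin.

For every $\sigma$ and $\ell$, the lifted point has $y_j=z_j=0$ for some $j\in T_\sigma$. By \eqref{eq:factor}, $g^\ell_\sigma\omega_\sigma(j)\le4\eps$ for this $j$, and hence for all $j\notin T_\sigma$. The average $\bar g\in Q$ of $g^0,\dots,g^{n/2}$ therefore satisfies
\begin{equation}\label{eq:center}
\norm{\bar g_\sigma v_\sigma}_\infty\le2,\qquad
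|\bar g_\sigma v_\sigma(j)|\le4\eps\ \text{ for }j\notin T_\sigma,\qquad
|g^\ell-g^0|\le n\bar g .
\end{equation}

\paragraph{Step 2: Exchanges.}
An \emph{exchange} $\tau$ is a pair of slots $(e,i),(e,i')$ of one edge, with $i<i'$, on both of which $\bar g$ is positive. Its \emph{type} is $(i,i')$, and its \emph{width} $w_\tau$ is the smaller of the two values of $\bar g$. Let $\chi_\tau$ be the vector that is $w_\tau$ on $(e,i)$, $-w_\tau$ on $(e,i')$, and zero elsewhere. Let $\Pi$ be the matrix with one column $w_\tau(v_{(e,i)}-v_{(e,i')})$ for each exchange. By \eqref{eq:center}, a column has entries of magnitude at most $4$, and at most $8\eps$ outside its \emph{core} $T_{(e,i)}\cup T_{(e,i')}$. There are $n^{O(1)}$ exchanges.

Call a vector $\alpha$ indexed by exchanges \emph{balanced} if $\sum_\tau\alpha_\tau\chi_\tau$ is a circulation in each commodity. A slot $\sigma$ lies in at most $k$ exchanges, each of width at most $\bar g_\sigma$. So if $\alpha$ is balanced and $\norm{\alpha}_\infty\le1/k$, then $\bar g+\sum_\tau\alpha_\tau\chi_\tau\in Q$. By \eqref{eq:factor} and scaling,
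\begin{equation}\label{eq:balanced}
\norm{M\Pi\alpha}_\infty\le2k\eps\norm{\alpha}_\infty\qquad\text{for every balanced }\alpha .
\end{equation}

The entries of $g^\ell-g^0$ sum to zero on each edge. On each edge, choose a slot where $\bar g$ is largest, and use the exchanges between this slot and the others. By \eqref{eq:center}, this writes $g^\ell-g^0=\sum_\tau\alpha^\ell_\tau\chi_\tau$ with $\norm{\alpha^\ell}_\infty\le n$. The vector $\alpha^\ell$ is balanced, and by \eqref{eq:factor},
\begin{equation}\label{eq:span}
\Pi\alpha^\ell-a_\ell/\sqrt n\ \text{ is small.}
\end{equation}

\paragraph{Step 3: Short cycles are invisible.}
View the exchanges of one type as undirected edges on $V$, and process them in order of decreasing width. \emph{Keep} an exchange unless its ends are already joined by a path of at most $2\log|V|+1$ kept exchanges of that type. The kept graph has no cycle of length at most $2\log|V|+2$. By breadth-first search, every graph of minimum degree three on at most $|V|$ vertices has such a cycle. So the kept graph has no subgraph of minimum degree three, and it has at most $2|V|$ edges. The set $K$ of kept exchanges of all types has size at most $k(k+1)|V|\le r$.

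Let $\tau\notin K$ have type $(i,i')$. It closes a short cycle with kept exchanges that are at least as wide. Push $w_\tau$ units around this cycle in slot $i$, and the opposite amount in slot $i'$. This is a balanced vector $\beta^\tau$ with $\beta^\tau_\tau=1$ and $\norm{\beta^\tau}_\infty=1$, supported on $\tau$ and $O(\log n)$ members of $K$.

Split $\Pi\beta^\tau=q'+q''$, where $q'$ is the restriction to the union of the cores of these exchanges. Then $q''$ is small, and $q'$ has $O(t\log n)=O(\log^2n)\le\sqrt m$ nonzeros. By \eqref{eq:balanced}, $H\Pi\beta^\tau$ is small, and hence so is $Hq'$. Lemma~\ref{lem:expander} shows that $q'$ is small. Thus $\Pi\beta^\tau$ is small.

Replace each $\alpha^\ell$ by $\alpha^\ell-\sum_{\tau\notin K}\alpha^\ell_\tau\beta^\tau$. The new vector is balanced, is supported on $K$, has entries $n^{O(1)}$, and still satisfies \eqref{eq:span}. From now on we restrict $\Pi$ to the columns $K$.

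\paragraph{Step 4: Rounding.}
Apply Lemma~\ref{lem:volume} to the space of balanced vectors supported on $K$, obtaining $J\subseteq K$ and $\Gamma$. The matrix $\Pi\Gamma$ satisfies (i) by \eqref{eq:balanced}. It satisfies (ii) by \eqref{eq:span}, where $Y$ has the columns $\sqrt n\,\alpha^\ell_J$ and $\Phi$ has the columns $a_\ell$.

Obtain $\tilde\Pi$ from $\Pi$ by setting the entries outside the cores to zero and rounding the others down to multiples of $\eps$. Obtain $\tilde\Gamma$ by rounding the entries of $\Gamma$ down to multiples of $\eps$. Then $U=\tilde\Pi\tilde\Gamma$ differs from $\Pi\Gamma$ by a small matrix, so it also satisfies (i) and (ii). Let $\mathcal U$ be the set of all matrices that arise in this way, over all $B$ and all representations.

It remains to count them. A column of $\tilde\Pi$ has at most $2t$ nonzeros, so there are $(n/\eps)^{O(rt)}$ choices for $\tilde\Pi$. A vector $\alpha$ is balanced exactly when $(w_\tau\alpha_\tau)_{\tau\in K}$ lies in a subspace determined by the endpoints and types of the kept exchanges. There are $n^{O(r)}$ choices for these data and for $J$. They determine the basis matrix $Z$ of that subspace whose rows $J$ form the identity, and we have
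\[
\Gamma_{\tau\rho}=Z_{\tau\rho}\,w_\rho/w_\tau .
\]
For fixed $Z$, the matrix $\tilde\Gamma$ is determined by the signs of the linear forms $Z_{\tau\rho}w_\rho-\theta w_\tau$ in the variables $w$, where $\theta\in\eps\Z\cap[-1,1]$. There are $h\le3r^2/\eps$ such forms. An arrangement of $h$ hyperplanes in dimension at most $r$ has at most $\sum_{i\le r}2^i\binom hi\le(2h+1)^r$ faces, which bounds the number of sign patterns. Altogether, $|\mathcal U|\le n^{O(rt)}$.
\end{proof}

\subsubsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Suppose that every $P_B$ has an $\eps$-representation with at most $n^c$ slots and $2k^2|V|\le r$. We must show that $r=\Omega(dn\log X/(t\log n))$, and we may assume $r\le2n^2$. Lemma~\ref{lem:compress} assigns a matrix $U\in\mathcal U$ to each $B$. We claim that one $U$ is assigned to at most $X^{dn/2}$ matrices $B$.

Fix $U$, and fix one pair $Y,\Phi$ for which (ii) holds. Lemma~\ref{lem:volume}, applied to the column space of $\Phi$, gives a set $J\subseteq[n]$ of size $n/2$ with $\Phi=\Gamma\Phi_J$. Since $\Phi^\top\Phi=I$, the inverse $\Phi_J^{-1}=\Phi^\top\Gamma$ has entries of magnitude at most $n$.

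Suppose that $U$ is assigned to both $B$ and $B'$, and that these agree on the columns outside $J$. By (i) and (ii), $(B-B')\Phi$ is small. The columns $J$ of $B-B'$ form the matrix $(B-B')\Phi\,\Phi_J^{-1}$, which is therefore small as well. We choose $C$ so large that its entries have magnitude less than one. They are integers, so $B=B'$. Hence $B$ is determined by $U$ and by its $n/2$ columns outside $J$, which proves the claim.

There are $X^{dn}$ matrices $B$, so $X^{dn/2}\le|\mathcal U|\le n^{O(rt)}$. Taking logarithms and substituting $t=O(\log n/\log(n/m))$ completes the proof.
\end{proof}

\begin{thebibliography}{ADDJS93}
\small
\bibitem[ADDJS93]{ADDJS93} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.} 9, 1993.
\bibitem[BGIKS08]{BGIKS08} R.~Berinde, A.~Gilbert, P.~Indyk, H.~Karloff and M.~Strauss. Combining geometry and combinatorics: a unified approach to sparse signal recovery. \emph{Allerton}, 2008.
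\bibitem[BZ23]{BZ23} J.~van den Brand and D.~Zhang. Faster high accuracy multi-commodity flow from single-commodity techniques. \emph{FOCS}, 2023. arXiv:2304.12992.
\bibitem[CLS21]{CLS21} M.~B.~Cohen, Y.~T.~Lee and Z.~Song. Solving linear programs in the current matrix multiplication time. \emph{J. ACM} 68, 2021.
\bibitem[CY23]{CY23} L.~Chen and M.~Ye. High-accuracy multicommodity flows via iterative refinement. arXiv:2304.11252, 2023.
\bibitem[DKZ22]{DKZ22} M.~Ding, R.~Kyng and P.~Zhang. Two-commodity flow is equivalent to linear programming under nearly-linear time reductions. \emph{ICALP}, 2022. arXiv:2201.11587.
\bibitem[EIS76]{EIS76} S.~Even, A.~Itai and A.~Shamir. On the complexity of timetable and multicommodity flow problems. \emph{SIAM J. Comput.} 5, 1976.
\bibitem[FP13]{FP13} S.~Fiorini and K.~Pashkovich. Uncapacitated flow-based extended formulations. arXiv:1306.3119, 2013.
\bibitem[H63]{H63} T.~C.~Hu. Multi-commodity network flows. \emph{Oper. Res.} 11, 1963.
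\bibitem[I78]{I78} A.~Itai. Two-commodity flow. \emph{J. ACM} 25, 1978.
\bibitem[JKZ26]{JKZ26} S.~Jiang, R.~Kyng and G.~Z\"ocklein. Solving linear programs in truly matrix multiplication time. arXiv:2612.24403, 2026.
\bibitem[LTF26]{LTF26} Y.~Li, J.~Tang and C.~Fang. Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations. arXiv:2612.15390, 2026.
\bibitem[M73]{M73} J.~Morgenstern. Note on a lower bound on the linear complexity of the fast Fourier transform. \emph{J. ACM} 20, 1973.
\bibitem[O26]{O26} OpenAI. Strongly polynomial linear programming. Preprint, November 2026.
\bibitem[P80]{P80} N.~Pippenger. On the evaluation of powers and monomials. \emph{SIAM J. Comput.} 9, 1980.
\bibitem[PW13]{PW13} D.~Pr\r{u}\v{s}a and T.~Werner. Universality of the local marginal polytope. \emph{CVPR}, 2013.
\bibitem[PW19]{PW19} D.~Pr\r{u}\v{s}a and T.~Werner. Solving LP relaxations of some NP-hard problems is as hard as solving any linear program. \emph{SIAM J. Optim.} 29, 2019.
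\bibitem[R13]{R13} T.~Rothvo\ss. Some 0/1 polytopes need exponential size extended formulations. \emph{Math. Program.} 142, 2013.
\bibitem[V95]{V95} J.~Vygen. NP-completeness of some edge-disjoint paths problems. \emph{Discrete Appl. Math.} 61, 1995.
\bibitem[Y76]{Y76} A.~C.~Yao. On the evaluation of powers. \emph{SIAM J. Comput.} 5, 1976.
\bibitem[Y91]{Y91} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J. Comput. System Sci.} 43, 1991.
\end{thebibliography}

\end{document}
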